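\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\GG{\mathscr G}
\def\LL{\mathscr L}
\def\TT{\mathscr T}
\def\bn{\mathbf n}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\be{\mathbf e}
\def\br{\mathbf r}
\def\bz{\mathbf 0}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}

\title[Multiplicativity, tidiness and $P$-graphs]{Graph-theoretic criteria for multiplicativity and tidiness in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

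\begin{abstract}
An arbitrary submonoid $S$ of a totally disconnected, locally compact group is shown to be multiplicative over a compact open subgroup $U$ if and only if its graph of $U$-cosets is a regular, rooted, strongly simple $S$-graph. This removes the side conditions from a theorem of Praeger, Ramagge and Willis and makes it an equivalence. A midpoint property of these graphs is then shown to characterise tidiness of $U$ for an arbitrary subgroup $H$, so that both directions of M\"oller's tree criterion extend to higher rank. For finitely generated flat $H$, a sharp condition on the roots is given under which the midpoint property is automatic, and the graphs that come from products of trees are identified.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The dynamics of an element $x$ of a totally disconnected, locally compact group $G$ are described by its \emph{scale}, $s(x)$, and by the compact open subgroups that are \emph{tidy} for it. Both notions are due to Willis~\cite{Wi94}. A subgroup $H$ of $G$ is \emph{flat} when a single compact open subgroup is tidy for all its elements. Flat groups resemble split tori in $p$-adic Lie groups, and in particular have \emph{roots}, which are homomorphisms $H\to\ZZ$, see~\cite{Wi04,Wi25}.

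M\"oller showed that tidiness of $U$ for one element is equivalent to a certain graph of $U$-cosets being a regular rooted tree~\cite[Theorem~3.4]{Mo}. Praeger, Ramagge and Willis~\cite{PRW} sought the analogue for flat groups. They replaced the positive powers of $x$ by a semigroup $P$ that is multiplicative over $U$, a notion studied also in~\cite{BRW}, and replaced trees by the $P$-graphs of~\cite{BSV,KP}. Their main theorem~\cite[Theorem~5.15]{PRW} assumes that $H\cong\ZZ^k$ is discrete, that $U$ is tidy for $H$, and that $P\subseteq H$ is finitely generated and multiplicative over $U$. It concludes that the coset graph is a regular, rooted, strongly simple $P$-graph.

Unlike M\"oller's theorem this is only an implication, and an example of Willis~\cite[Example~3.5]{Wi04} shows that tidiness for $H$ cannot be recovered from the conclusion. It is asked in~\cite[\S7]{PRW} whether the construction works without commutativity, whether it characterises multiplicativity, and whether tidiness can be recovered when the generators are independent enough. M\"oller's method has since been extended to single endomorphisms~\cite{BT}, and the structure theory of flat groups has been sharpened~\cite{Wi25}, but we know of no later strengthening of the theorem of~\cite{PRW}.

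Our main results are two equivalences, neither of which assumes commutativity, discreteness, finite generation or flatness. Every submonoid $S$ of $G$ has a coset graph $\GG(U,S)$, and Theorem~\ref{thm:mult} states that
\begin{quote}
\emph{$S$ is multiplicative over $U$ if and only if $\GG(U,S)$ is a regular, rooted, strongly simple $S$-graph.}
\end{quote}
What is missing for tidiness is a condition on common descendants of vertices at three equally spaced levels, which we call the midpoint property. Theorem~\ref{thm:tidy} states, for any subgroup $H$ of $G$, that
\begin{quote}
\emph{$U$ is tidy for $H$ if and only if $H$ is the group of fractions of a monoid $S$ for which $\GG(U,S)$ and $\GG(U,S^{-1})$ are regular and have the midpoint property.}
\end{quote}
Any scale-multiplicative monoid with group of fractions $H$ may be used for the test. In general, neither the midpoint property nor the second graph can be omitted.

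More can be said when $H$ is finitely generated and flat. Theorem~\ref{thm:converse} gives a condition on the position of $S$ relative to the roots under which regularity alone forces tidiness for $H$, provided that $[H,H]$ normalises $U$. For $H=\ZZ^k$ there is a counterexample for every configuration that violates the condition. Theorem~\ref{thm:trees} determines when $\GG(U,S)$ comes from a product of trees, and shows that it always does if no three of the roots expanded by $S$ are linearly dependent. This condition is sharp as well: whenever it fails in $\ZZ^k$, there is a flat group with those roots whose tidy subgroups give infinitely many non-isomorphic graphs.

Section~\ref{sec:example} shows the midpoint property at work in a small example, and Section~\ref{sec:background} states the results that we quote. Section~\ref{sec:flat} develops what is needed about flat groups. The four theorems are proved in Section~\ref{sec:graphs}; the first two use nothing from Section~\ref{sec:flat} beyond its short first subsection. The examples establishing sharpness are in Section~\ref{sec:examples}, and Section~\ref{sec:questions} records what remains open.

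\section{An instructive example}\label{sec:example}

The following $p$-adic version of~\cite[Example~3.5]{Wi04} suggests where in the graph a failure of tidiness should be sought. We write $g^h=h^{-1}gh$.

\begin{example}
Let $G=\QQ_p^2\rtimes\ZZ^2$, where the standard generators of $H=\ZZ^2$ act by
\[
(a,b)^{(1,0)}=(pa,pb),\qquad (a,b)^{(0,1)}=(pb,pa).
\]
Put $S=\NN^2$, $V=\ZZ_p\times\ZZ_p$ and $U=\ZZ_p\times p\ZZ_p$. Then $V$ is tidy for $H$. The subgroup $U$ is not, because $(-1,1)$ normalises $V$ and does not normalise $U$.

For $x\in S$ we have $U^x\le U$, and the vertices of the coset graph at level $x$ may be identified with the cosets of $U^x$ in $U$. Two vertices have a common descendant exactly when these cosets meet. The same holds for $V$. Both graphs are regular and have $p^{2(i+j)}$ vertices at level $(i,j)$.

Now compare the equally spaced levels $(2,0)$, $(1,1)$ and $(0,2)$. For $V$, each consists of the cosets of $p^2V$. If two vertices on the outer levels meet, then exactly one vertex on the middle level meets both. For $U$, the outer levels consist of cosets of $p^2\ZZ_p\times p^3\ZZ_p$ and the middle level of cosets of $p^3\ZZ_p\times p^2\ZZ_p$. There are now $p$ such `midpoints'.
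\end{example}

\section{Background and notation}\label{sec:background}

Throughout, $G$ is a totally disconnected, locally compact group, and $U$ and $V$ are compact open subgroups. Groups $H$ of automorphisms are covered by passing to $G\rtimes H$ with $H$ discrete. We take $0\in\NN$ and write $t^+=\max\{t,0\}$.

Two elementary facts are used without comment. Subgroups $A,B,C$ of a group satisfy $|A:A\cap C|\le|A:A\cap B|\,|B:B\cap C|$, and decreasing nets of compact sets satisfy $\bigcap_i A_iB_i=(\bigcap_iA_i)(\bigcap_iB_i)$.

\subsection{The scale and tidy subgroups}

For $x\in G$ put
\[
m(x)=m_U(x)=|U:U\cap U^x|.
\]
The \emph{scale} $s(x)$ is the minimum of $m_U(x)$ over all $U$, and $U$ is \emph{tidy} for $x$ if it attains the minimum. This agrees with the original definition by~\cite[Theorem~3.1]{Wi01}. Tidiness for a set means tidiness for each of its elements.

\begin{theorem}\label{thm:known}
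Let $x\in G$.
\begin{enumerate}[\rm(i)]
\item For every $U$ we have $s(x)=\lim_n m_U(x^n)^{1/n}$ {\rm\cite[Theorem~7.7]{Mo}}.
\item If $U$ is tidy for $x$, then it is tidy for $\langle x\rangle$, we have $m(x^n)=m(x)^n$ for $n\ge0$, and $U=U_+U_-$, where $U_\pm=\bigcap_{n\ge0}U^{x^{\mp n}}$ {\rm\cite{Wi94,Wi01}}.
\item If $U$ is tidy for $x$, $g\in U$, and $\{x^ngx^{-n}\mid n\ge0\}$ has compact closure, then $g\in U_-$ {\rm\cite[Lemma~9]{Wi94}}.
\item If $U$ and $V$ are tidy for $x$, then so is $U\cap V$ {\rm\cite[Lemma~10]{Wi94}}.
\end{enumerate}
\end{theorem}

\begin{definition}
A submonoid $S$ of $G$ is \emph{multiplicative over $U$} if $m(xy)=m(x)m(y)$ for all $x,y\in S$. It is \emph{$s$-multiplicative} if $s(xy)=s(x)s(y)$ for all $x,y\in S$.
\end{definition}

Adjoining the identity to a semigroup affects neither property. As in the main theorem of~\cite{PRW}, $S$ is not required to contain $U$. By Theorem~\ref{thm:known}(i), $S$ is multiplicative over $U$ if and only if it is $s$-multiplicative and $U$ is tidy for $S$, compare~\cite[Proposition~2.2]{BRW}. The ratio $m(x)/m(x^{-1})$ is the module of conjugation by $x$, which is a homomorphism. Hence $S^{-1}$ is multiplicative over $U$ whenever $S$ is.

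\subsection{Roots of flat groups}

Let $H\le G$. For a non-empty $E\subseteq H$, a surjective homomorphism $\rho\colon H\to\ZZ$ and $n\in\ZZ\cup\{\infty\}$, put
\[
U_E=\bigcap_{h\in E}U^h\qquad\text{and}\qquad U_\rho(n)=\bigcap_{\rho(h)\le n}U^h .
\]
The groups $U_\rho(n)$ decrease to $U_\rho(\infty)=U_H$, and $U_\rho(n)^h=U_\rho(n+\rho(h))$.

The next theorem is due to Willis~\cite[Theorem~4.15 and \S6]{Wi04}; see also~\cite[\S2.3]{Wi25} and, for finitely generated groups, \cite[Theorem~4.4]{CW} and~\cite[Theorem~4.4, Lemma~4.5]{PRW}. It applies to all finitely generated abelian subgroups, since they are flat~\cite[Theorem~5.5]{Wi04}.

\begin{theorem}\label{thm:roots}
Let $H$ be flat. There are a set $\Phi$ of surjective homomorphisms $H\to\ZZ$, called \emph{roots}, and integers $s_\rho\ge2$ for $\rho\in\Phi$, such that the following hold for every $V$ tidy for $H$.
\begin{enumerate}[\rm(i)]
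\item The commutator subgroup $[H,H]$ normalises $V$.
\item For each $h\in H$ only finitely many roots are non-zero at $h$, and
\begin{equation}\label{eq:scale}
s(h)=\prod_{\rho\in\Phi}s_\rho^{\,\rho(h)^+}.
\end{equation}
\item If $H$ is finitely generated, then $\Phi$ is finite, $|V_\rho(n):V_\rho(n+1)|=s_\rho$ for $\rho\in\Phi$, and $V$ is the product, in some order, of $V_H$ and the groups $V_\rho(0)$ with $\rho\in\Phi$.
\end{enumerate}
\end{theorem}

\section{Flat groups and their submonoids}\label{sec:flat}

\subsection{Groups of fractions}

We say that $H$ is the \emph{group of fractions} of a submonoid $S$ if $H=SS^{-1}=S^{-1}S$. For abelian $H$ this just means that $S$ generates $H$. The condition passes from $S$ to $S^{-1}$. By clearing denominators one at a time, it implies that for each finite $F\subseteq H$ there is $x\in S$ with $Fx\subseteq S$.

By~\eqref{eq:scale}, a submonoid of a flat group is $s$-multiplicative if and only if no root \emph{changes sign} on it, that is, takes both a positive and a negative value. Maximal such monoids exist by Zorn's Lemma. The following is proved for finitely generated $H$ in~\cite[Proposition~4.10]{PRW}, and we use the same idea.

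\begin{lemma}\label{lem:fractions}
A flat group $H$ is the group of fractions of each of its maximal $s$-multiplicative submonoids $S$.
\end{lemma}

\begin{proof}
Let $h\in H$. Only finitely many roots are non-zero at $h$. By taking a product of elements of $S$ we find $x\in S$ such that each of these roots is either non-zero at $x$ or zero on $S$. For large $n$, no root changes sign on $S\cup\{hx^n,x^nh\}$, nor therefore on the monoid that this set generates. Hence $hx^n,x^nh\in S$.
\end{proof}

\subsection{Intersections of conjugates}

For the rest of this section $H$ is finitely generated and flat, $V$ is tidy for $H$, and $U$ is only assumed to be normalised by $[H,H]$. The groups $U^h$ and $V^h$ and the values of the roots depend only on $h[H,H]$, so we calculate with elements of $H$ modulo $[H,H]$. Note that $U^h$ is tidy for $x\in H$ whenever $U$ is, because $|U^h:U^h\cap U^{hx}|=m(hxh^{-1})=m(x)$.

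\begin{lemma}\label{lem:shape}
For each non-empty $E\subseteq H$, the group $V_E$ is the product, in some order, of $V_H$ and the groups $V_\rho(\sup_E\rho)$ with $\rho\in\Phi$.
\end{lemma}

\begin{proof}
If $E$ is finite, then $V_E$ is tidy for $H$ by Theorem~\ref{thm:known}(iv). Since $(V_E)_H=V_H$ and $(V_E)_\rho(0)=V_\rho(\max_E\rho)$, the claim is Theorem~\ref{thm:roots}(iii). In general, write $E$ as the union of an increasing sequence of finite sets, pass to a subsequence for which the order of the factors is constant, and intersect.
\end{proof}

Factors equal to $V_H$ may be absorbed into their neighbours. In particular, a surjective $\rho\colon H\to\ZZ$ is a root if and only if $V_\rho(0)\ne V_H$.

For a submonoid $C$ of $H$, let $\Phi(C)$ be the set of roots that are $\le0$ on $C$, and put
\[
m_C(h)=|U_C:U_C\cap U_C^h|,\qquad \pi_C(h)=\prod_{\rho\in\Phi(C)}s_\rho^{\,\rho(h)^+}\qquad(h\in H).
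\]
For $C=\{1\}$ these functions are $m$ and $s$. The next lemma allows them to be compared by enlarging $C$. The factorisation in part (ii) is that of~\cite[Lemma~4.4]{Wi04}.

Given a finite $X\subseteq H$, call a monoid \emph{$X$-full} if it is generated by a subset of $X\cup X^{-1}$ containing at least one of $x$ and $x^{-1}$ for every $x\in X$.

\begin{lemma}\label{lem:split}
Suppose that $U$ is tidy for the finite set $X\subseteq H$, and let $C$ be the monoid generated by a subset $Y$ of $X\cup X^{-1}$.
\begin{enumerate}[\rm(i)]
\item If the compact open subgroup $U'$ is tidy for $X$, then $U_C\cap U'\le U'_C$. In particular $U_C\cap U^h=U_C\cap U_C^h$ for $h\in H$, and $m_C(h)$ is finite.
\item Let $x\in X$, and obtain $C_+$, $C_-$ and $C_0$ by adjoining to $C$ the generator $x^{-1}$, the generator $x$, and both of them, respectively. Then
\[
U_C=U_{C_+}U_{C_-}\qquad\text{and}\qquad m_C\,m_{C_0}=m_{C_+}m_{C_-}.
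\]
\item If $m_{C'}=\pi_{C'}$ for every $X$-full monoid $C'$, then $m_C=\pi_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g\in U_C\cap U'$ and $y\in Y$. Then $y^ngy^{-n}\in U_C$ for all $n\ge0$, and so $ygy^{-1}\in U'$ by Theorem~\ref{thm:known}(iii). Hence $g\mapsto cgc^{-1}$ maps $U_C\cap U'$ into itself for all $c\in C$, which is the first claim. For the second take $U'=U^h$.

(ii) By Theorem~\ref{thm:known}(ii),(iv) and compactness, any intersection $K$ of subgroups tidy for $x$ satisfies $K=K_+K_-$, where $K_\pm=\bigcap_{n\ge0}K^{x^{\mp n}}$. Write $K_0=K_+\cap K_-$. Apply this to $A=U_C$ and $B=A\cap A^h$. For $*\in\{+,-,0\}$ we have $A_*=U_{C_*}$ and $B_*=A_*\cap A_*^h$, so that $|A_*:B_*|=m_{C_*}(h)$.

The compact group $A_+\times A_-$ acts transitively on $A$ by $(a,b)\cdot g=agb^{-1}$ and preserves Haar measure. Hence $(a,b)\mapsto ab^{-1}$ carries the normalised Haar measure of $A_+\times A_-$ to that of $A$. The preimage of $B=B_+B_-$ is the union of the cosets $(B_+\times B_-)(k,k)$ with $k\in A_0$, and there are $|A_0:B_0|$ of these. Therefore
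\[
\frac1{|A:B|}=\frac{|A_0:B_0|}{|A_+:B_+|\,|A_-:B_-|}.
\]

(iii) We have $\Phi(C)=\Phi(C_+)\cup\Phi(C_-)$ and $\Phi(C_0)=\Phi(C_+)\cap\Phi(C_-)$, so also $\pi_C\pi_{C_0}=\pi_{C_+}\pi_{C_-}$. Now use induction on the number of $x\in X$ for which $Y$ contains neither $x$ nor $x^{-1}$.
\end{proof}

\begin{lemma}\label{lem:index}
For every finitely generated submonoid $C$ of $H$ and every $h\in H$,
\[
|V_C:V_C\cap V_C^h|=\pi_C(h).
\]
\end{lemma}

\begin{proof}
Let $X$ consist of generators of $C$ together with, for each pair of distinct roots $\sigma,\tau$, an element $x$ with $\sigma(x)>0>\tau(x)$. If $C'$ is $X$-full, then $\Phi(C')$ is empty or is a singleton $\{\rho\}$. By Lemma~\ref{lem:shape}, $V_{C'}$ is accordingly $V_H$ or $V_\rho(0)$, and the formula holds for $C'$ by Theorem~\ref{thm:roots}(iii). Apply Lemma~\ref{lem:split}(iii) with $U=V$.
\end{proof}

We shall need the following count twice. The set $\NN^\Psi$ is ordered coordinatewise and has standard generators $\be_\rho$.

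\begin{lemma}\label{lem:grid}
Let $\Psi\subseteq\Phi$, and let $B(\bn)$, for $\bn\in\NN^\Psi$, be groups such that $B(\bn+\be_\rho)$ is a subgroup of index at most $s_\rho$ in $B(\bn)$. Suppose that every $\bn$ lies below some $\bn'$ with $|B(\bz):B(\bn')|=\prod_\rho s_\rho^{n'_\rho}$. Then $|B(\bn):B(\bn+\be_\rho)|=s_\rho$ for all $\bn$ and $\rho$, and
\[
B(\ba)\cap B(\bb)=B(\ba\vee\bb)\iff B(\ba)B(\bb)=B(\ba\wedge\bb).
\]
\end{lemma}

\begin{proof}
Each step from $\bn$ to $\bn+\be_\rho$ lies on an increasing path from $\bz$ to some such $\bn'$, and every index along that path must be as large as possible. It follows that $|B(\ba\wedge\bb):B(\ba)|=|B(\bb):B(\ba\vee\bb)|$. Since $B(\ba)B(\bb)$ is the union of $|B(\bb):B(\ba)\cap B(\bb)|$ cosets of $B(\ba)$, the equivalence follows.
\end{proof}

\subsection{Sets adapted to the roots}

\begin{definition}\label{def:adapted}
A subset $X$ of $H$ is \emph{adapted} if, modulo $[H,H]$, it generates the group $H$ and, for every root $\rho$, the monoid $\{h\in H\mid\rho(h)\ge0\}$ is generated by those elements of $X\cup X^{-1}$ that it contains.
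\end{definition}

For example, let $X$ be the set of lattice points in a $k$-dimensional rational polyhedral cone in $H=\ZZ^k$ on which no root changes sign. Then $X$ is adapted exactly when the kernel of every root meets the cone in a face of codimension one.

\begin{proposition}\label{prop:adapted}
If $U$ is normalised by $[H,H]$ and is tidy for an adapted set $X$, then $U$ is tidy for $H$.
\end{proposition}

\begin{proof}
The finitely many monoids in Definition~\ref{def:adapted} are finitely generated modulo $[H,H]$, so we may suppose that $X$ is finite. By Lemma~\ref{lem:split}(iii) it suffices to prove that $m_C=\pi_C$ for each $X$-full monoid $C$. Put
\[
A=U_C,\qquad D=C^{-1},\qquad \Psi=\Phi(C),\qquad \br(h)=(\rho(h))_{\rho\in\Psi}.
\]
Then $D$ generates the group $H$, the roots in $\Psi$ are $\ge0$ on $D$, and $A^d\le A$ for $d\in D$.

By Lemma~\ref{lem:split}(i), $A\cap V=A\cap V_C=U\cap V_C$, and so the number
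\[
c=|A:A\cap V_C|\,|V_C:A\cap V_C|
\]
is finite. Lemma~\ref{lem:index} then gives
\begin{equation}\label{eq:compare}
c^{-1}\pi_C(h)\le m_C(h)\le c\,\pi_C(h)\qquad(h\in H).
\end{equation}
Applying this to the powers of $d\in D$ and taking roots, we obtain
\begin{equation}\label{eq:onD}
|A:A^d|=\prod_{\rho\in\Psi}s_\rho^{\,\rho(d)}\qquad(d\in D).
\end{equation}
If $\Psi$ is empty, then $H$ normalises $A$ and $m_C=1=\pi_C$. Assume that $\Psi$ is not empty.

For $\rho\in\Psi$ let $D_\rho=D\cap\ker\rho$. Since $C$ is $X$-full, an element of $X\cup X^{-1}$ lies in $D$ if $\rho$ is positive on it, and lies in $D_\rho\cup D_\rho^{-1}$ if $\rho$ vanishes on it. Since $X$ is adapted, it follows that
\begin{equation}\label{eq:half}
\{h\mid\rho(h)\ge0\}=DD_\rho^{-1}\qquad\text{and}\qquad\ker\rho=D_\rho D_\rho^{-1}.
\end{equation}
For $n\in\ZZ$ and $\bn\in\ZZ^\Psi$ define
\[
B_\rho(n)=\bigcup_{\rho(h)\ge n}A^h,\qquad B(\bn)=\bigcap_{\rho\in\Psi}B_\rho(n_\rho).
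\]
By~\eqref{eq:half}, $B_\rho(0)$ is the directed union of the groups $A^{f^{-1}}$ with $f\in D_\rho$. Moreover $B_\rho(n)^h=B_\rho(n+\rho(h))$. Hence all these sets are groups, and $B(\bz)^h=B(\br(h))$. We show in three steps that $A=B(\bz)$.

\smallskip\noindent\emph{Step 1: $|B_\rho(0):B_\rho(1)|\le s_\rho$.}
Let $n\ge1$. Each $f\in D_\rho$ normalises $B_\rho(n)$, so each $A^{f^{-1}}$ meets exactly $|A:A\cap B_\rho(n)|$ cosets of $B_\rho(n)$. Hence, for any $h$ with $\rho(h)=n$,
\[
|B_\rho(0):B_\rho(1)|^n=|B_\rho(0):B_\rho(n)|=|A:A\cap B_\rho(n)|\le m_C(h).
\]
Let $\tau\in\Psi\setminus\{\rho\}$. Then $\tau\ne-\rho$, for otherwise $\rho$ would vanish on $D$. Thus $\tau$ does not vanish on $\ker\rho$ and, by~\eqref{eq:half}, is positive somewhere on $D_\rho$. Multiplying $h$ by an element of $D_\rho^{-1}$, we may arrange that $\tau(h)\le0$ for all these $\tau$. Then $m_C(h)\le c\,s_\rho^n$ by~\eqref{eq:compare}. Let $n\to\infty$.

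\smallskip\noindent\emph{Step 2: $|B(\bz):A|$ is finite.}
The group $B(\bz)$ is the directed union of the groups
\[
K=\bigcap_{\rho\in\Psi}A^{f_\rho^{-1}}\qquad(f_\rho\in D_\rho),
\]
each of which contains $A$. Every root has the same supremum, $0$ or $\infty$, on $E=\bigcup_{\rho\in\Psi}Cf_\rho^{-1}$ as on $C$. By Lemma~\ref{lem:shape}, $V_E$ and $V_C$ are generated by the same subgroups, and so $\bigcap_\rho V_C^{f_\rho^{-1}}=V_C$. It follows that $|K:K\cap V_C|\le|A:A\cap V_C|^{|\Psi|}$, whence $|K:A|\le c^{|\Psi|}$. The union therefore stabilises. Fix elements $f_\rho$ for which $K=B(\bz)$, and note that then $B(\bz)^{f_\rho}\le A$ for every $\rho\in\Psi$.

\smallskip\noindent\emph{Step 3: $A=B(\bz)$.}
By Step 2, $|B(\bz):B(\br(d))|=|B(\bz):B(\bz)^d|=|A:A^d|$ for $d\in D$. Every $\bn\in\NN^\Psi$ lies below some $\br(d)$. Hence Lemma~\ref{lem:grid} applies, by Step 1 and~\eqref{eq:onD}. Since $B(\ba)\cap B(\bb)=B(\ba\vee\bb)$ by definition, we have $B(\ba)B(\bb)=B(\ba\wedge\bb)$ for all $\ba,\bb\in\NN^\Psi$. Now $\bigwedge_\rho\br(f_\rho)=\bz$, and so
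\[
B(\bz)=\prod_{\rho\in\Psi}B(\br(f_\rho))=\prod_{\rho\in\Psi}B(\bz)^{f_\rho}\subseteq A.
\]

Finally, $m_C(h)=|B(\bz):B(\bz\vee\br(h))|=\pi_C(h)$ by Lemma~\ref{lem:grid}.
\end{proof}

\section{$P$-graphs}\label{sec:graphs}

\subsection{The graph of an arbitrary monoid}

We use the terminology of~\cite[\S5]{PRW}, but allow $P$ to be any monoid and do not require countability.

\begin{definition}
A \emph{$P$-graph} is a small category $\LL$ with a functor $d\colon\LL\to P$, the \emph{degree}, such that each morphism of degree $yx$ factors uniquely as $\lambda_2\circ\lambda_1$ with $d(\lambda_1)=x$ and $d(\lambda_2)=y$. A \emph{descendant} of an object $v$ is the target of a morphism from $v$, and $\LL^v$ is the full subcategory on the descendants of $v$. The $P$-graph is
\begin{enumerate}[\rm(i)]
\item \emph{rooted}, with root $v$, if $\LL^v=\LL$;
\item \emph{strongly simple} if a morphism is determined by its source and target;
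\item \emph{regular} if for any objects $v,w$ there is a degree-preserving isomorphism $\LL^v\to\LL^w$ taking $v$ to $w$.
\end{enumerate}
Isomorphisms of rooted $P$-graphs preserve degrees and the chosen roots.
\end{definition}

Let $G$ act on the right of $U\backslash G$, and write $\nu$ for the coset $U$. The stabiliser of $\nu x$ is $U^x$.

\begin{definition}
For a submonoid $S$ of $G$, the objects of $\GG(U,S)$ are the pairs $(x,\nu xu)$ with $x\in S$ and $u\in U$, and $x$ is the \emph{level} of the object. The morphisms of degree $y\in S$ are the ordered pairs of objects
\[
\bigl((x,\nu xu),\,(yx,\nu yxu)\bigr)\qquad(x\in S,\ u\in U).
\]
To say that $\GG(U,S)$ is an $S$-graph is to say that these pairs are closed under composition and have unique factorisation. We call $\GG(U,S)$ \emph{regular} if it is a regular $S$-graph.
\end{definition}

Under the hypotheses of~\cite[Theorem~5.15]{PRW} the coset $\nu xu$ determines $x$, by~\cite[Lemma~5.14]{PRW}, and $\GG(U,S)$ is exactly the graph considered there. When $S\cap S^{-1}=\{1\}$, comparing levels shows that the root of each descendant graph is unique, as is required in~\cite{PRW}.

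For $\alpha,\beta\in U\backslash G$ write $\alpha\ar x\beta$ if $(\alpha,\beta)$ is in the $G$-orbit of $(\nu,\nu x)$. For each $\alpha$ there are $m(x)$ such $\beta$. Translating the triple $(\nu,\nu x,\nu yx)$ shows that
\begin{equation}\label{eq:exists}
\alpha\ar{yx}\gamma\quad\Longrightarrow\quad\alpha\ar x\beta\ar y\gamma\ \text{ for some }\beta.
\end{equation}
The next lemma is the familiar count for a product of double cosets.

\begin{lemma}\label{lem:paths}
Suppose that $m(yx)=m(y)m(x)$. If $\alpha\ar x\beta\ar y\gamma$, then $\alpha\ar{yx}\gamma$, and $\beta$ is the only coset with $\alpha\ar x\beta\ar y\gamma$.
\end{lemma}

\begin{proof}
There are $m(x)m(y)$ such paths starting at $\alpha$. By~\eqref{eq:exists}, each of the $m(yx)$ cosets $\gamma$ with $\alpha\ar{yx}\gamma$ ends at least one of them. Hence each ends exactly one, and there are no other paths.
\end{proof}

\begin{theorem}\label{thm:mult}
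Let $S$ be any submonoid of $G$ and $U$ any compact open subgroup. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $S$ is multiplicative over $U$.
\item $\GG(U,S)$ is a regular, rooted, strongly simple $S$-graph.
\item $\GG(U,S)$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $(x,\alpha)$ be an object and $y\in S$. We claim that the morphisms of degree $y$ from $(x,\alpha)$ have as their targets precisely the pairs $(yx,\beta)$ with $\alpha\ar y\beta$. Every target has this form. Conversely, if $\nu\ar x\alpha\ar y\beta$, then Lemma~\ref{lem:paths} gives first that $\beta=\nu yxu$ for some $u\in U$, and then that $\alpha=\nu xu$. This proves the claim.

Closure under composition and unique factorisation now follow from~\eqref{eq:exists} and Lemma~\ref{lem:paths}. The graph is strongly simple and has root $(1,\nu)$ by construction. Let $v=(x,\nu g)$ be an object. By the claim, its descendants are the pairs $(zx,\gamma)$ with $z\in S$ and $\nu g\ar z\gamma$. Since $g$ preserves all the relations $\ar y$, the map
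\[
(z,\beta)\mapsto(zx,\beta g)
\]
is a degree-preserving isomorphism $\GG(U,S)\to\GG(U,S)^v$ taking the root to $v$.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). There are $m(y)$ morphisms of degree $y$ from $(1,\nu)$ and hence, by regularity, from every object. Factoring the morphisms of degree $yx$ from $(1,\nu)$ gives $m(yx)=m(x)m(y)$.
\end{proof}

\begin{remark}
The levels need not be recorded. If $S$ is multiplicative over $U$, then $UyU\cdot UxU=UyxU$ for $x,y\in S$ by Lemma~\ref{lem:paths}, so these double cosets form a monoid $P$. Take the cosets $\nu xu$ themselves as objects, and the pairs $\alpha\ar y\beta$ with $y\in S$ as morphisms of degree $UyU$. Then~\eqref{eq:exists}, Lemma~\ref{lem:paths} and the maps $\beta\mapsto\beta g$ show as above that this is a regular, rooted, strongly simple $P$-graph.
\end{remark}

\subsection{The midpoint property and tidiness}

\begin{definition}
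Two objects of the $S$-graph $\GG(U,S)$ are \emph{compatible} if they have a common descendant. The graph has the \emph{midpoint property} if the following holds for all levels $x,y,z\in S$ with $yx^{-1}=zy^{-1}$.
\begin{itemize}
\item[(M)] Given objects $v$ at level $x$ and $w$ at level $z$, the number of objects at level $y$ compatible with both is $1$ if $v$ and $w$ are compatible, and is $0$ otherwise.
\end{itemize}
\end{definition}

In the next two lemmas, $S$ is multiplicative over $U$ and has group of fractions $H$. The same is then true of $S^{-1}$. For $x,y\in H$ put
\[
n(x,y)=|U\cap U^x:U\cap U^x\cap U^y|.
\]

\begin{lemma}\label{lem:M}
For $x,y,z\in S$ we have $n(x,z)\le n(x,y)\,n(y,z)$, with equality if and only if {\rm(M)} holds for these levels.
\end{lemma}

\begin{proof}
The objects $(x,\alpha)$ and $(y,\beta)$ are compatible if and only if $(\alpha,\beta)=(\nu xu,\nu yu)$ for some $u\in U$. Indeed, if $(t,\nu tu)$ is a common descendant, then $\alpha=\nu xu$ and $\beta=\nu yu$ by Lemma~\ref{lem:paths}. Conversely, there is $t\in Sx\cap Sy$ because $yx^{-1}\in S^{-1}S$, and $(t,\nu tu)$ is a descendant of both $(x,\nu xu)$ and $(y,\nu yu)$.

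Hence an object $v$ at level $x$ is compatible with $n(x,y)$ objects at level $y$. There are thus $n(x,y)n(y,z)$ sequences $v,v',w$ at levels $x,y,z$ in which consecutive terms are compatible. By the first paragraph, each of the $n(x,z)$ objects $w$ compatible with $v$ ends at least one of them. Equality means that each ends exactly one and that no other $w$ occurs, which is (M).
\end{proof}

The key point is that $m$ can be computed on the whole of $H$ from the graphs of $S$ and $S^{-1}$, although $H$ is not known to be flat.

\begin{lemma}\label{lem:product}
If $x,y\in S$ and $x',y'\in S^{-1}$ satisfy $yx^{-1}=y'x'^{-1}=h$, then
\[
m(h)=n(x,y)\,n(x',y').
\]
\end{lemma}

\begin{proof}
Put $a=x'^{-1}$ and $b=y'^{-1}$. Then $a,b\in S$ and $ax=by$; call this element $z$. There are paths
\[
\nu\ar x\nu x\ar a\nu z\qquad\text{and}\qquad\nu\ar y\nu y\ar b\nu z,
\]
whose middle terms are determined by their ends, by Lemma~\ref{lem:paths}. Hence the group $I=U\cap U^z$ is contained in $U^x\cap U^y$.

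Let $K$ be $U^x$ or $U^x\cap U^y$. We claim that $K=(K\cap U)(K\cap U^z)$. Let $g\in K$. Then $\nu g\ar x\nu x\ar a\nu z$, and so $\nu g\ar z\nu z$. That is, there is $k\in G$ with $\nu k=\nu g$ and $\nu zk=\nu z$. Translating the first path by $k$ gives $\nu g\ar x\nu xk\ar a\nu z$, and uniqueness of the middle term shows that $k\in U^x$. If $g\in U^y$, the same argument with the second path shows that $k\in U^y$. Thus $k\in K\cap U^z$ and $gk^{-1}\in K\cap U$, proving the claim.

It follows that $|K:I|=|K\cap U:I|\,|K\cap U^z:I|$. Dividing this equation for $U^x$ by the one for $U^x\cap U^y$ gives
\[
|U^x:U^x\cap U^y|=n(x,y)\,|U^z\cap U^x:U^z\cap U^x\cap U^y|.
\]
Conjugation by $x^{-1}$ shows that the left side is $m(h)$. Since $xz^{-1}=x'$ and $yz^{-1}=y'$, conjugation by $z^{-1}$ shows that the last index is $n(x',y')$.
\end{proof}

\begin{theorem}\label{thm:tidy}
Let $H$ be any subgroup of $G$ and $U$ any compact open subgroup. The following are equivalent.
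\begin{enumerate}[\rm(a)]
\item $U$ is tidy for $H$.
\item $H$ is the group of fractions of a submonoid $S$ such that $\GG(U,S)$ and $\GG(U,S^{-1})$ are regular and have the midpoint property.
\end{enumerate}
When {\rm(a)} holds, every $s$-multiplicative submonoid with group of fractions $H$ has the properties in {\rm(b)}.
\end{theorem}

\begin{proof}
First let $S$ be any monoid that is multiplicative over $U$ and has group of fractions $H$. Given $h\in H$, there are $x$ and $x'$ with $x,hx,h^2x\in S$ and $x',hx',h^2x'\in S^{-1}$. For every such choice, Lemmas~\ref{lem:M} and~\ref{lem:product} give
\begin{align*}
m(h^2)&=n(x,h^2x)\,n(x',h^2x')\\
&\le n(x,hx)\,n(hx,h^2x)\,n(x',hx')\,n(hx',h^2x')=m(h)^2,
\end{align*}
with equality if and only if (M) holds for both triples of levels. Hence both graphs have the midpoint property if and only if
\begin{equation}\label{eq:square}
m(h^2)=m(h)^2\qquad\text{for all }h\in H.
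\end{equation}
Condition~\eqref{eq:square} is equivalent to (a). It follows from (a) by Theorem~\ref{thm:known}(ii). Conversely it gives $m(h^{2^j})=m(h)^{2^j}$ for all $j$, so that $m(h)=s(h)$ by Theorem~\ref{thm:known}(i).

If (b) holds, then $S$ is multiplicative over $U$ by Theorem~\ref{thm:mult}, and (a) follows. If (a) holds, then $H$ is the group of fractions of an $s$-multiplicative monoid, by Lemma~\ref{lem:fractions}. Any such monoid is multiplicative over $U$, as is its inverse. Both graphs are therefore regular by Theorem~\ref{thm:mult}, and have the midpoint property by~\eqref{eq:square}.
\end{proof}

Every rooted tree in which each vertex has a child has the midpoint property, and regularity of $\GG(U,S)$ implies that of $\GG(U,S^{-1})$. For $S\cong\NN$ the theorem thus reduces to M\"oller's criterion.

\subsection{When regularity is enough}

The question in~\cite[Remark~7.1]{PRW} can now be answered. The hypothesis on $[H,H]$ below is vacuous for abelian $H$, and is always necessary for tidiness by Theorem~\ref{thm:roots}(i).

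\begin{theorem}\label{thm:converse}
Let $H$ be a finitely generated flat group, $S$ an adapted submonoid, and $U$ a compact open subgroup normalised by $[H,H]$. Then $\GG(U,S)$ is regular if and only if $U$ is tidy for $H$ and $S$ is $s$-multiplicative.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:mult}, regularity means that $S$ is $s$-multiplicative and $U$ is tidy for $S$. Apply Proposition~\ref{prop:adapted}.
\end{proof}

Example~\ref{ex:converse} shows that `adapted' cannot be replaced by any weaker condition on $S\subseteq\ZZ^k$ and the roots. For commuting generators the theorem has a form that mentions only the scale.

\begin{corollary}
Let $x_1,\dots,x_k$ commute and satisfy $s(x_ix_j^{\pm1})=s(x_i)s(x_j^{\pm1})$ for all $i\ne j$. If the monoid that they generate is multiplicative over $U$, or merely if $U$ is tidy for each $x_i$, then $U$ is tidy for $\langle x_1,\dots,x_k\rangle$.
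\end{corollary}

\begin{proof}
The group is flat. By~\eqref{eq:scale}, no root is non-zero on two of the generators. Each root therefore takes the value $\pm1$ on one generator and vanishes on the others, so $\{x_1,\dots,x_k\}$ is adapted and Proposition~\ref{prop:adapted} applies.
\end{proof}

\subsection{Products of trees}

In this subsection $H$ is finitely generated, $U$ is tidy for $H$, and $S$ is $s$-multiplicative with group of fractions $H$. Let $\Psi$ be the set of roots that are $\ge0$ on $S$. Any two distinct roots in $\Psi$ are linearly independent, since they are surjective and cannot be opposite.

For $\rho\in\Psi$ let $T_\rho$ be the rooted tree in which each vertex has $s_\rho$ children. Define an $S$-graph $\TT$ as follows. Its objects are the pairs $(x,(t_\rho)_{\rho\in\Psi})$, where $x\in S$ and $t_\rho$ is a vertex of $T_\rho$ at depth $\rho(x)$. There is a morphism of degree $y$ from $(x,(t_\rho))$ to $(yx,(t'_\rho))$ when each $t'_\rho$ is a descendant of $t_\rho$. If $S=\NN^k$ and $\Psi$ consists of the coordinate functions, then $\TT$ is the usual product of trees.

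The \emph{compatibility graph} of two levels is the bipartite graph whose edges are the compatible pairs. The next theorem goes beyond the sufficient condition of coprime scales in~\cite[Proposition~6.4]{PRW}.

\begin{theorem}\label{thm:trees}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\GG(U,S)\cong\TT$.
\item The compatibility graph of any two levels of $\GG(U,S)$ is a disjoint union of complete bipartite graphs.
\item $U_\sigma(a)U_\tau(b)=U_\tau(b)U_\sigma(a)$ for all distinct $\sigma,\tau\in\Psi$ and all $a,b\in\ZZ$.
\end{enumerate}
These conditions hold if no three distinct roots in $\Psi$ are linearly dependent.
\end{theorem}

\begin{proof}
Call an element of $H$ \emph{generic} if no root vanishes on it. No root changes sign or vanishes identically on $S$, so there is a generic $x_0\in S$. Put $W=\bigcap_{n\ge0}U^{x_0^{-n}}$. By Lemma~\ref{lem:shape}, $W$ is a product of $U_H$ and the groups $U_\rho(0)$ with $\rho\in\Psi$. Hence $W^x\le W$ for $x\in S$, and Lemmas~\ref{lem:split}(i) and~\ref{lem:index} give
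\begin{equation}\label{eq:W}
W\cap U^x=W^x,\qquad|W:W^x|=\prod_{\rho\in\Psi}s_\rho^{\,\rho(x)}=m(x).
\end{equation}
So $W$ is transitive on each level. The objects at level $x$ may be identified with the right cosets of $W^x$ in $W$, and the morphisms with inclusions of cosets. Two objects are then compatible exactly when the cosets meet.

We also note a consequence of Farkas' Lemma. Let $\sigma,\tau\in\Psi$ be distinct, and let $\rho$ be a root that is not a non-negative linear combination of them. Then some point of $(H/[H,H])\otimes\mathbb R$ satisfies $\sigma,\tau\le0<\rho$. Moving it slightly in the direction of $x_0^{-1}$, approximating by a rational point and scaling, we find a generic $x_\rho\in H$ with
\begin{equation}\label{eq:farkas}
\sigma(x_\rho)<0,\qquad\tau(x_\rho)<0,\qquad\rho(x_\rho)>0.
\end{equation}

(a)$\Rightarrow$(b). Since $Sx\cap Sy\ne\emptyset$, objects of $\TT$ at levels $x$ and $y$ are compatible exactly when, for each $\rho$, their $\rho$-coordinates have the same ancestor at depth $\min\{\rho(x),\rho(y)\}$.

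(b)$\Rightarrow$(c). In the compatibility graph of levels $x$ and $y$, the neighbours of $W^y$ are the cosets of $W^x$ in $W^xW^y$. The objects at level $x$ in its component are the cosets of $W^x$ in $\langle W^x,W^y\rangle$. Thus (b) says that $W^x$ and $W^y$ permute. Any two elements of $H$ can be right translated simultaneously into $S$, so all $H$-conjugates of $W$ permute.

Let $C$ be a finitely generated monoid containing $x_0^{-1}$ such that the $H$-conjugates of $U_C$ permute, and let $x$ be generic. We claim that the monoid generated by $C$ and $x$ has the same property. Let $A$ and $B$ be $H$-conjugates of $U_C$, factored with respect to $x$ as in Lemma~\ref{lem:split}(ii). It must be shown that $B_-A_-\subseteq A_-B_-$. Any $g\in B_-A_-$ lies in $AB=A_-A_+B_+B_-$, so
\[
g=g_1wg_2\qquad\text{with }g_1\in A_-,\ w\in A_+B_+,\ g_2\in B_-.
\]
Then $x^nwx^{-n}$ lies in the group $AB$ for $n\le0$, because $w\in A_+B_+$, and for $n\ge0$, because $w\in\langle A_-,B_-\rangle$. Now $A$ and $B$ lie in conjugates of $W$, which are generated by $U_H$ and groups $U_\rho(n_\rho)$ with $\rho\in\Psi$. Hence $AB\le U^l$ when $l$ is a large power of $x_0^{-1}$. By Lemma~\ref{lem:shape} and because $x$ is generic, $w\in\bigcap_{n\in\ZZ}U^{lx^n}=U_H\le A_-$. This proves the claim.

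Fix $\sigma\ne\tau$ in $\Psi$, and let $C$ be generated by $x_0^{-1}$ and the elements $x_\rho$ of~\eqref{eq:farkas}. The conjugates of $U_C$ permute, by the claim, and $\Phi(C)$ consists of the roots that are non-negative combinations of $\sigma$ and $\tau$. Choose $h_n\in H$ with $\sigma(h_n)=a$ and with $\tau(h_n)$ increasing to $\infty$. By Lemma~\ref{lem:shape}, the groups $U_C^{h_n}$ decrease to $U_\sigma(a)$. Similarly there are conjugates $U_C^{k_n}$ decreasing to $U_\tau(b)$. Therefore $U_\sigma(a)U_\tau(b)=\bigcap_nU_C^{h_n}U_C^{k_n}$ is a group, which gives (c).

(c)$\Rightarrow$(a). For $\bn\in\NN^\Psi$, the product $B(\bn)=U_H\prod_{\rho\in\Psi}U_\rho(n_\rho)$ is a group that is independent of the order of the factors, and $B(\ba)B(\bb)=B(\ba\wedge\bb)$. We have $B(\bz)=W$ and $B((\rho(x))_\rho)=W^x$ for $x\in S$. Since $B(\bn)=B(\bn+\be_\rho)U_\rho(n_\rho)$, the index of $B(\bn+\be_\rho)$ in $B(\bn)$ is at most $s_\rho$. By~\eqref{eq:W}, Lemma~\ref{lem:grid} applies. It shows that the cosets in $W$ of the groups $B(n\be_\rho)$, $n\in\NN$, form a copy of $T_\rho$ under inclusion, and that $B(\bn)=W\cap\bigcap_\rho B(n_\rho\be_\rho)$. The natural map
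\[
B(\bn)\backslash W\longrightarrow\prod_{\rho\in\Psi}B(n_\rho\be_\rho)\backslash W
\]
is therefore injective, and it is bijective by counting. These bijections respect inclusion of cosets, and so give the isomorphism.

Finally, suppose that no three roots in $\Psi$ are dependent. For $\sigma\ne\tau$ in $\Psi$ put $E=\{h\mid\sigma(h)\le a,\ \tau(h)\le b\}$, so that $\sup_E\sigma=a$ and $\sup_E\tau=b$. A root that is bounded above on $E$ is a non-negative combination of $\sigma$ and $\tau$, by~\eqref{eq:farkas}. It then lies in $\Psi$, and so equals $\sigma$ or $\tau$. By Lemma~\ref{lem:shape}, the product of $U_\sigma(a)$ and $U_\tau(b)$ in one order is the group $U_E$. Hence (c) holds.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $H=\ZZ^k$ is written additively, $\Phi$ is any finite set of surjective homomorphisms $H\to\ZZ$, and $S$ is any submonoid that generates $H$ and on which no member of $\Phi$ changes sign. Each group has the form $G=N\rtimes H$ with $H$ discrete. The \emph{standard factor} for $\rho\in\Phi$ is a direct factor $\QQ_p$ of $N$ with action $t^h=p^{\rho(h)}t$. All compact open subgroups below have $\ZZ_p$ as their component in each standard factor.

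In both examples, tidiness is checked by observing that $m(nh)=m(h)^n$ and applying Theorem~\ref{thm:known}(i). The set of roots is then seen to be $\Phi$ by the comment following Lemma~\ref{lem:shape}.

\subsection{Regular graphs from subgroups that are not tidy}

The first example elaborates the idea of~\cite[Example~3.5]{Wi04}.

\begin{example}\label{ex:converse}
Suppose that $S$ is not adapted. Then there is $\rho\in\Phi$ such that the monoid $M$ generated by $\{x\in S\cup-S\mid\rho(x)\ge0\}$ omits some $h$ with $\rho(h)\ge0$. Choose $h$ with $r=\rho(h)$ least, and let $M_0$ be the group $M\cap\ker\rho$. Either $r=0$, or else $r=1$, $M_0=\ker\rho$ and $1\notin\rho(M)$. In both cases $\rho\ge r+1$ on $M\setminus M_0$.

Subgroups of $\ZZ^k$ are intersections of subgroups of finite index. Hence there is a finite quotient $Q$ of $H$ in which $M_0$ has zero image and $h$ does not. Let $H$ act on $\QQ_p^Q$, which has basis $(e_q)_{q\in Q}$, by $e_q^{\,z}=p^{\rho(z)}e_{q+z}$. Let $N$ be the product of $\QQ_p^Q$ and the standard factors for $\Phi\setminus\{\rho\}$. Let $V$ and $U$ have components
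\[
\ZZ_p^Q\qquad\text{and}\qquad A=\ZZ_pe_0+p^{r+1}\ZZ_p^Q
\]
in $\QQ_p^Q$, respectively. Then $V$ is tidy for $H$ and the set of roots is $\Phi$.

For $z\in M$ we have $A^z\le A$. Thus each $x\in S$ either expands or contracts each component of $U$, and $U$ is tidy for $S$. Hence $S$ is multiplicative over $U$ and $\GG(U,S)$ is regular. However $e_0^{\,h}=p^re_h\notin A$, so $m_U(-h)>m_V(-h)$ and $U$ is not tidy for $H$.
\end{example}

Together with Theorem~\ref{thm:converse}, this shows that \emph{regularity of $\GG(U,S)$ implies tidiness for $H$, in all groups in which $H$ has roots $\Phi$, if and only if $S$ is adapted}. For $S=\NN^k$ the condition is that every root is a coordinate function up to sign.

In particular, take $S=\NN^2$ and $\Phi=\{n_1,\,n_2,\,n_1+n_2\}$. The implication fails although $S$ is free commutative and is a maximal $s$-multiplicative submonoid. Here $m_U=m_V=1$ on $-S$, so $\GG(U,-S)$ and $\GG(V,-S)$ have one object at each level and are isomorphic. Consequently no property of the graph of one given monoid, even a maximal one, can decide tidiness. The second graph in Theorem~\ref{thm:tidy} is needed.

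\subsection{Dependence on the tidy subgroup}

\begin{example}\label{ex:heis}
Suppose that three distinct members $\rho_1,\rho_2,\rho_3$ of $\Phi$ are $\ge0$ on $S$ and linearly dependent. After renumbering, they have positive integer multiples $\lambda_1,\lambda_2,\lambda_3$ with $\lambda_3=\lambda_1+\lambda_2$. Give $\QQ_p^3$ the Heisenberg multiplication
\[
(t_1,t_2,t_3)(t_1',t_2',t_3')=(t_1+t_1',\ t_2+t_2',\ t_3+t_3'+t_1t_2'),
\]
and let $h\in H$ multiply $t_i$ by $p^{\lambda_i(h)}$. Let $N$ be the product of this group and the standard factors for the other members of $\Phi$. Write $[i_1,i_2,i_3]$ for $p^{i_1}\ZZ_p\times p^{i_2}\ZZ_p\times p^{i_3}\ZZ_p$, which is a subgroup when $i_3\le i_1+i_2$. For $j\in\NN$ let $K_j$ have Heisenberg component $[0,0,-j]$. Each $K_j$ is tidy for $H$, and the set of roots is $\Phi$.

We show that the graphs $\GG(K_j,S)$ are pairwise non-isomorphic. By the proof of Lemma~\ref{lem:M}, the compatibility graph of levels $x$ and $y$ has
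\begin{equation}\label{eq:components}
|K_j:\langle K_j\cap K_j^x,\,K_j\cap K_j^y\rangle|
\end{equation}
connected components. For arbitrarily large $l$ there is $h\in H$ with $\lambda_1(h)=l=-\lambda_2(h)$. Choose $x$ such that $x$ and $y=x+h$ are in $S$, and put $b_i=\lambda_i(x)$. The Heisenberg components of the two stabilisers in~\eqref{eq:components} are
\[
[b_1,\ b_2,\ b_1+b_2-j]\qquad\text{and}\qquad[b_1+l,\ b_2-l,\ b_1+b_2-j].
\]
Taking commutators shows that, for $j\le l$, they generate $[b_1,\ b_2-l,\ b_1+b_2-l]$, which does not depend on $j$. For $0\le j\le l$, the number~\eqref{eq:components} is therefore $p^j$ times a constant, and it distinguishes the graphs.
\end{example}

The smallest instance is again $S=\NN^2$ with $\Phi=\{n_1,\,n_2,\,n_1+n_2\}$. It satisfies all the hypotheses of~\cite[Theorem~5.15]{PRW}. The assertion in~\cite[Corollary~5.17]{PRW}, in the version cited, that the graph is independent of the tidy subgroup therefore needs a further hypothesis. The sizes of the levels are always independent of it, and Theorem~\ref{thm:trees} shows that the graph is too when no three roots in $\Psi$ are dependent.

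\section{Comments and questions}\label{sec:questions}

\begin{remark}
When the conditions of Theorem~\ref{thm:trees} hold, $\prod_{\rho\in\Psi}\operatorname{Aut}(T_\rho)$ acts faithfully on $\GG(U,S)$. They hold whenever $U$ is abelian, and so for the groups $\QQ_p^k\rtimes\ZZ^l$ of~\cite[\S6]{PRW}. As soon as $\Psi\ne\emptyset$, the automorphism groups of those graphs thus contain the full automorphism group of a branching rooted tree. This answers, for those examples, the question in~\cite[Remark~7.3]{PRW} of whether these groups are much larger than a power of $\ZZ_p$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:trees} classifies the graphs arising from tidy subgroups when no three roots in $\Psi$ are dependent, and Example~\ref{ex:heis} shows that the roots and the integers $s_\rho$ do not suffice otherwise. We have not classified the graphs in the remaining case. Can uncountably many of them share the same monoid, roots and integers $s_\rho$?
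\end{remark}

\begin{remark}
Theorems~\ref{thm:mult} and~\ref{thm:tidy} need no finiteness hypothesis, whereas our proofs of Theorems~\ref{thm:converse} and~\ref{thm:trees} use finite generation of $H$. Do the latter two extend to flat groups with infinitely many roots?
\end{remark}

\end{document}
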